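\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{Reachability and the top of the HOMFLY polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\'alm\'an and Murakami expressed the top of the HOMFLY polynomial of a special alternating link in two ways: as the $h$-vector of a triangulated root polytope, and as an enumerator of parking functions. We give a short, self-contained proof of their theorem. After normalization, each of the three polynomials is the probability that all regions of the Seifert graph can be reached from a fixed one when the edges of the dual digraph fail at random. For the HOMFLY polynomial this follows from one induction on the number of crossings, which applies to every link diagram.
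\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of a theorem of K\'alm\'an and Murakami \cite{km} that ties knot theory to polytopes and to parking functions.

The HOMFLY polynomial $P(v,z)$ is the invariant of oriented links that equals $1$ on the unknot and satisfies
\begin{equation}\label{eq:skein}
P_{D_+}=v^2P_{D_-}+vzP_{D_0}
\end{equation}
whenever the diagrams $D_+$, $D_-$, $D_0$ differ at one spot only, where they have a positive crossing, a negative crossing, and the oriented smoothing, respectively. Smoothing all $n$ crossings of a diagram $D\subset S^2$ leaves its $s$ \emph{Seifert circles}. The \emph{Seifert graph} has the circles for vertices and the crossings for edges; it is bipartite and planar. The coefficient of $z^{n-s+1}$ in $P_D$ will be denoted by $T_D(v)$. It is called the \emph{top} of $P_D$ because, by Morton's inequality \cite{morton}, no higher power of $z$ occurs.

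Let $G$ be a connected plane bipartite graph with color classes $E$ and $V$, with $s$ vertices, and with a set $C$ of $n\ge1$ edges. Multiple edges are allowed. If we replace the vertices by disks and the edges by half-twisted bands, each with a positive crossing, the oriented boundary is a diagram $L_G$ with Seifert graph $G$. These are the positive \emph{special alternating} diagrams. The vertex set of the planar dual $G^*$ is the set $R$ of regions of $G$. We direct the edges of $G^*$ so that $E$ is on their right, and we fix a \emph{root} $r_0\in R$. A \emph{spanning arborescence} is a spanning tree of $G^*$ directed away from $r_0$. The edges of $G$ that it does not cross form its \emph{dual spanning tree}.

For $\varepsilon\in C$, let $\x_\varepsilon\in\R^{E\cup V}$ be the sum of the two standard basis vectors indexed by the ends of $\varepsilon$. The convex hull of these points is the \emph{root polytope} $Q_G$ \cite{post}. For $F\subset C$ we write $\sigma_F$ for the convex hull of $\{\,\x_\varepsilon\mid\varepsilon\in F\,\}$. Triangulations of $Q_G$ are not allowed to have new vertices. The \emph{$h$-vector} of a $d$-dimensional triangulation is
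\[h(x)=\sum_\sigma(x-1)^{d+1-|\sigma|},\]
where $\sigma$ runs over all simplices, including the empty one, and $|\sigma|$ is the number of vertices of $\sigma$. The first two results of \cite{km} that we prove are these.

\begin{thm}\label{thm:triang}
As $F$ runs over the spanning trees of $G$ dual to the spanning arborescences of $G^*$, the sets $\sigma_F$ are the maximal simplices of a triangulation of $Q_G$.
\end{thm}

\begin{thm}\label{thm:h}
If $h$ is the $h$-vector of this triangulation, then
\[T_{L_G}(v)=v^{n+s-1}h(v^{-2}).\]
\end{thm}

Next, let $J$ be any directed graph with vertex set $R$ and root $r_0$. For $U\subset R$ and $r\notin U$, let $d(U,r)$ count the edges from $U$ to $r$. Following Postnikov and Shapiro~\cite{ps}, we call $\pi\colon R\setminus\{r_0\}\to\N=\{0,1,2,\ldots\}$ a \emph{parking function} if each non-empty $R'\subset R\setminus\{r_0\}$ has an element $r$ with $\pi(r)<d(R\setminus R',r)$. The \emph{parking function enumerator} is $p_J(u)=\sum_\pi u^{|\pi|}$, where $|\pi|$ is the sum of the values of $\pi$. The next two statements are also from \cite{km}.

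\begin{thm}\label{thm:park}
For every choice of the root,
\[T_{L_G}(v)=v^{n-s+1}p_{G^*}(v^2).\]
\end{thm}

\begin{cor}\label{cor:h=p}
The $h$-vector of every triangulation of $Q_G$ satisfies $u^{s-1}h(u^{-1})=p_{G^*}(u)$.
\end{cor}

The proof in \cite{km} builds a skein computation tree out of arborescences and matches it with a shelling of the triangulation. Its hard part is to show that certain leaves of the tree, whose link types are not known, contribute nothing to the top. That takes a sharpening of Morton's inequality, proved by a study of Reidemeister moves on immersed curves and a double induction.

We need none of these. Let the edges of $G^*$ fail independently with probability~$t$, and consider the probability that every vertex can still be reached from $r_0$. We extend this quantity to all link diagrams by the rule that \emph{a crossing change reverses the corresponding edge and replaces its $t$ by $t^{-1}$}. With $t=v^2$ it then obeys the same skein relation as $(v^{-1}-v)^{n-s+1}T_D$. To see that the two agree we may therefore change crossings until the link is trivial, and once kinks have been removed this can be done so that both are visibly zero. Apart from \eqref{eq:skein}, the only facts from knot theory that enter are that descending and ascending diagrams represent unlinks, and that the $\mu$-component unlink has $P=((v^{-1}-v)/z)^{\mu-1}$. The shelling and the explicit bijection that arise as by-products in \cite{km} are neither used nor reproved.

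Several later papers are close to ours. K\'alm\'an and Postnikov \cite{kp} identified the $h$-vector with the interior polynomial. Kato \cite{kato} went on to express $T_D$, for every diagram $D$, through a signed interior polynomial, which he showed to vanish in the presence of a cycle with alternating signs. Our Theorem~\ref{thm:top} is a different formula for the same quantity, and the directed cycles below correspond to his alternating cycles and to the alternating contours of \cite{km}. Kato's induction, however, starts from the theorem of K\'alm\'an and Murakami. Another route from the HOMFLY polynomial to $Q_G$ passes through Jaeger's expansion \cite{jaeger}: K\'alm\'an and T\'othm\'er\'esz~\cite{kt} proved that the trees indexing its main terms give a shellable dissection of $Q_G$.

The combinatorial statements that we need are known. Reachability is a classical notion of network reliability \cite{bp} and is a change of variable away from the greedoid polynomial \cite{bkl}. T\'othm\'er\'esz \cite{toth} extended Theorem~\ref{thm:triang} to all Eulerian digraphs, with the greedoid polynomial as $h$-vector, and Chan \cite{chan} related the greedoid polynomial to parking functions. We prove what we use directly, by standard devices that are credited where they appear.

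Finally, a connected diagram is \emph{homogeneous} \cite{cromwell} if the crossings within each block of its Seifert graph have the same sign. The formula of \cite{km} for such diagrams was derived from a product theorem of Murasugi and Przytycki \cite{mp}. In our approach the product theorem is itself an immediate consequence.

\begin{thm}\label{thm:homog}
Let $D$ be a homogeneous diagram. Let $p_1,\ldots,p_k$ and $p'_1,\ldots,p'_l$ be the parking function enumerators of the duals of the positive and of the negative blocks of its Seifert graph, and let $b_+$ and $b_-$ be the respective sums of the first Betti numbers of those blocks. Then
\[T_D(v)=(-1)^{b_-}v^{b_+-b_-}\prod_{i=1}^kp_i(v^2)\prod_{j=1}^lp'_j(v^{-2}).\]
\end{thm}

Section~\ref{sec:reach} introduces reachability and Section~\ref{sec:top} equates it with the top of the HOMFLY polynomial. The root polytope is treated in Section~\ref{sec:root}, parking functions in Section~\ref{sec:park}, and homogeneous links in Section~\ref{sec:homog}.

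\section{Reachability}\label{sec:reach}

\begin{defn}
Let $J$ be a directed graph with edge set $C$ and root $r_0$. A set $A\subset C$ is \emph{connecting} if every vertex can be reached from $r_0$ by a directed path in $A$, that is, if $A$ contains a spanning arborescence. Given a weight $t_\varepsilon$ for each edge, the \emph{reachability} of $J$ is
\begin{equation}\label{eq:rho}
\sum_{A\text{ connecting}}\ \prod_{\varepsilon\in A}(1-t_\varepsilon)\prod_{\varepsilon\notin A}t_\varepsilon.
\end{equation}
When all weights equal $t$, we denote it by $\rho_J(t)$.
\end{defn}

Now let $H\subset S^2$ be a plane graph, not necessarily connected, in which every edge has a direction and a sign. Its regions are the components of $S^2\setminus H$, and one of them is chosen as the root $r_0$. The dual $H^*$ has the regions for vertices. For each edge $\varepsilon$ of $H$ it has an edge $\varepsilon^*$ from the region on the left of $\varepsilon$ to the region on the right, and we identify the two edge sets. Let $\rho(H)$ be the reachability of $H^*$ with
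\[t_\varepsilon=t\ \text{ for positive edges},\qquad t_\varepsilon=t^{-1}\ \text{ for negative edges}.\]
For a subgraph of $H$, the root is always the region that contains $r_0$.

\begin{lem}\label{lem:rho}
The Laurent polynomial $\rho$ has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{leaf} If $H$ has no edges, then $\rho(H)=1$. Removing a vertex of valence one, together with its edge, does not change $\rho$.
\item\label{cycle} If $H$ contains a directed cycle with $r_0$ on its right side, then $\rho(H)=0$.
\item\label{triple} Let $\varepsilon$ be a positive edge of $H_+$. Form $H_-$ by reversing $\varepsilon$ and making it negative, and form $H_0$ by deleting $\varepsilon$. Then
\[\rho(H_+)=t\rho(H_-)+(1-t)\rho(H_0).\]
\end{enumerate}
\end{lem}

\begin{proof}
\ref{leaf} A graph without edges has one region. If $\varepsilon$ ends at a vertex of valence one, then $\varepsilon^*$ is a loop, so it contributes the factor $(1-t_\varepsilon)+t_\varepsilon=1$ to \eqref{eq:rho}.

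\ref{cycle} Dual edges cross the cycle from left to right only. Hence the regions on its left cannot be reached, and there are no connecting sets.

\ref{triple} Fix a set $A$ of dual edges other than $\varepsilon^*$. We may add to $A$ nothing, or $\varepsilon^*$, or the reverse of $\varepsilon^*$, or both. Let $a_\varnothing$, $a_\to$, $a_\leftarrow$, $a_\leftrightarrow$, respectively, be $1$ if the result is connecting and $0$ if it is not. We claim that
\begin{equation}\label{eq:four}
a_\to+a_\leftarrow=a_\varnothing+a_\leftrightarrow.
\end{equation}
Indeed, let $U$ be the set of regions that can be reached using $A$. If $\varepsilon^*$ has both ends or neither end in $U$, the four numbers are equal. Otherwise one of the two directions points into $U$ and is of no use, so that $a_\to$ and $a_\leftarrow$ equal $a_\varnothing$ and $a_\leftrightarrow$ in some order.

Deleting $\varepsilon$ merges the regions on its two sides, which has the same effect as allowing passage both ways. Thus, up to a common factor coming from the other edges, the contributions of $A$ to $\rho(H_+)$, $t\rho(H_-)$, and $(1-t)\rho(H_0)$ are
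\[ta_\varnothing+(1-t)a_\to,\qquad a_\varnothing-(1-t)a_\leftarrow,\qquad(1-t)a_\leftrightarrow.\]
By \eqref{eq:four}, the first is the sum of the other two.
\end{proof}

The observation behind \eqref{eq:four} is familiar from the comparison of directed and undirected percolation \cite{mcd}.

\section{The top of the HOMFLY polynomial}\label{sec:top}

At a crossing of a diagram $D$ two different Seifert circles meet, and the two strands pass from one circle to the other in opposite directions. Let $H_D$ be the Seifert graph in which each edge carries the sign of its crossing and \emph{the direction of the over-strand}. Changing a crossing switches both the sign and the direction of its edge. Smoothing a crossing deletes the edge.

\begin{thm}\label{thm:top}
Let $D$ be an oriented link diagram with $n$ crossings and $s$ Seifert circles. For any embedding of $H_D$ in $S^2$ and any root region we have, with $t=v^2$,
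\begin{equation}\label{eq:main}
(v^{-1}-v)^{n-s+1}\,T_D(v)=\rho(H_D).
\end{equation}
\end{thm}

\begin{proof}
Denote the left hand side by $\tau(D)$. We use induction on $n$. If $n=0$, then $D$ is an unlink of $s$ components and both sides are $1$. Let $n\ge1$.

The diagrams in \eqref{eq:skein} have the same Seifert circles, and $D_0$ has one crossing fewer than the other two. So $T_{D_+}=v^2T_{D_-}+vT_{D_0}$, or equivalently
\[\tau(D_+)=t\,\tau(D_-)+(1-t)\,\tau(D_0).\]
This is the relation of Lemma~\ref{lem:rho}\ref{triple}. As \eqref{eq:main} holds for $D_0$ by induction, it holds for $D_+$ if and only if it holds for $D_-$. Hence \emph{we are free to change crossings of $D$}.

Suppose that $H_D$ has a vertex of valence one. That Seifert circle is a kink of $D$. (Anything enclosed by the kink is split from it and can be moved away.) Removing the kink preserves the link and the value of $n-s$, and so it preserves $\tau$. It preserves $\rho$ by Lemma~\ref{lem:rho}\ref{leaf}, and we are done by induction.

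Suppose now that no vertex has valence one. Travel along a component of the link that has crossings. At each crossing we move to another Seifert circle, so we trace a walk in $H_D$. On each circle the next crossing differs from the one through which we arrived, so consecutive edges of the walk are distinct. Therefore, when the walk first revisits a vertex, the part between the two visits is a cycle $Z$ of $H_D$.

Put a base point on the link where this passage around $Z$ begins. Traverse its component from there, and then the other components in any order from any base points. Change crossings so that each is first met on the over-strand (the descending diagram), or so that each is first met on the under-strand (the ascending diagram). The traversal starts by passing once through each crossing of $Z$. Hence $Z$ is a directed cycle in both cases, with opposite directions. Choose the case in which $r_0$ is on the right of $Z$. Then $\rho=0$ by Lemma~\ref{lem:rho}\ref{cycle}.

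The chosen diagram represents an unlink, say of $\mu$ components, so the only power of $z$ in its HOMFLY polynomial is $z^{1-\mu}$. Let $i$ be the number of isolated vertices of $H_D$. They are link components without crossings, whence $\mu>i$. All other vertices have valence at least two, whence $n\ge s-i$. Thus $n-s+1\ge1-i>1-\mu$, and $\tau=0$ as well.
\end{proof}

\begin{cor}\label{cor:special}
For a connected plane bipartite graph $G$ with $s$ vertices and $n$ edges,
\[T_{L_G}(v)=v^{n-s+1}\,\frac{\rho_{G^*}(t)}{(1-t)^{n-s+1}},\qquad\text{where }t=v^2.\]
\end{cor}

\begin{proof}
The Seifert circles of $L_G$ run counterclockwise around the vertices of one color and clockwise around those of the other. At a positive crossing the over-strand leads from the counterclockwise circle to the clockwise one. So $H_{L_G}$ is $G$, with all edges positive and directed out of the same color class. If that class is $E$, then the dual of $H_{L_G}$ is $G^*$, directed as in the Introduction. If it is $V$, the same is true once we reflect the embedding. Now apply Theorem~\ref{thm:top}.
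\end{proof}

\begin{ex}\label{ex:K32}
For $G=K_{3,2}$ we have $n=6$ and $s=5$, and $G^*$ has three vertices with an edge from each to each other. A connecting set contains either both edges leaving $r_0$, or just one of them together with the edge that continues it to the third vertex. Hence $\rho_{G^*}(t)=(1-t)^2+2t(1-t)^2$ and $T_{L_G}=v^2+2v^4$, in agreement with the computation in \cite{km}.
\end{ex}

\section{Reachability and the root polytope}\label{sec:root}

In this section we prove Theorems~\ref{thm:triang} and~\ref{thm:h}. Direct the edges of $G$ from $E$ to $V$, so that each dual edge crosses from left to right. Since colors alternate along the boundary of a region, each vertex of the connected graph $G^*$ has equal in-degree and out-degree. So $G^*$ has an Euler tour, and every vertex can be reached from $r_0$. Put
\[\mathcal F=\{\,F\subset C\mid C\setminus F\text{ is connecting in }G^*\,\}.\]
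This family is closed under taking subsets. Its maximal members are the spanning trees dual to spanning arborescences, and each has $s-1$ edges. The next proof uses distances in the dual graph as potentials, as is customary for planar flows \cite{hassin}.

\begin{lem}\label{lem:unique}
Every $\x\in Q_G$ can be written in exactly one way as a convex combination $\sum_\varepsilon w(\varepsilon)\x_\varepsilon$ in which the support of $w$ belongs to $\mathcal F$.
\end{lem}

\begin{proof}
Start with any convex combination $\x=\sum_\varepsilon w_0(\varepsilon)\x_\varepsilon$. A function $w\colon C\to\R$ yields the same point if and only if $w-w_0$ sums to zero at each vertex of $G$, and then the values of $w$ also add up to $1$. Since each vertex is a source or a sink, the condition says that $w-w_0$ is a $1$-cycle. On the sphere, $1$-cycles are the boundaries of $2$-chains. So the functions in question are those of the form
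\[w(\varepsilon)=w_0(\varepsilon)+\varphi(q)-\varphi(r),\qquad\text{where }\varepsilon^*\text{ leads from }q\text{ to }r,\]
for some $\varphi\colon R\to\R$, which we normalize by $\varphi(r_0)=0$.

Think of $w_0$ and $w$ as edge lengths in $G^*$, and let $\delta(r)$ be the least $w_0$-length of a directed path from $r_0$ to $r$. The $w$-length of any directed path from $r_0$ to $r$ is its $w_0$-length minus $\varphi(r)$. The Lemma asks that $w\ge0$ and that every $r$ be reachable by a path of $w$-length zero. This forces $\varphi=\delta$. Conversely, if $\varphi=\delta$, then $w\ge0$ by the triangle inequality, and shortest paths from $r_0$ have $w$-length zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triang}]
By the existence part of Lemma~\ref{lem:unique}, the sets $\sigma_F$ with $F\in\mathcal F$ cover $Q_G$. By the uniqueness part, $\sigma_F$ is a simplex with $|F|$ vertices, different members of $\mathcal F$ give different simplices, and $\sigma_F\cap\sigma_{F'}=\sigma_{F\cap F'}$.
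\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
The triangulation has dimension $s-2$ and its simplices are indexed by the complements of the connecting sets. Hence
\[t^{s-1}h(t^{-1})=\sum_{F\in\mathcal F}t^{|F|}(1-t)^{s-1-|F|}=\frac{\rho_{G^*}(t)}{(1-t)^{n-s+1}}.\]
Corollary~\ref{cor:special} now gives $T_{L_G}=v^{n-s+1}v^{2s-2}h(v^{-2})=v^{n+s-1}h(v^{-2})$.
\end{proof}

\section{Reachability and parking functions}\label{sec:park}

The following is a form of Chan's result \cite{chan}. We prove it by checking that both sides satisfy Gilbert's recursion \cite{gilbert}; for parking functions this is done with Dhar's burning algorithm \cite{dhar}.

\begin{prop}\label{prop:park}
Every rooted directed graph $J$ with vertex set $R$ satisfies
\[\rho_J(t)=(1-t)^{|R|-1}p_J(t).\]
\end{prop}

\begin{proof}
Let $U$ range over the subsets of $R$ that contain $r_0$. Write $J[U]$ for the induced subgraph and $m(U)=\sum_{r\notin U}d(U,r)$ for the number of edges leaving $U$. If edges fail independently with probability $t$, then $U$ is the set of reachable vertices exactly when the surviving edges of $J[U]$ are connecting for $J[U]$ and all edges leaving $U$ fail. Therefore
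\begin{equation}\label{eq:rec1}
\sum_Ut^{m(U)}\rho_{J[U]}(t)=1.
\end{equation}

We claim that for every function $\pi\colon R\setminus\{r_0\}\to\N$ there is a unique $U$ such that
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{inside} $\pi$ restricts to a parking function of $J[U]$, and
\item\label{outside} $\pi(r)\ge d(U,r)$ for all $r\notin U$.
\end{enumerate}
To find one, start from $U=\{r_0\}$ and add vertices that violate \ref{outside}, one at a time, until there are none. Then \ref{inside} holds too: in a non-empty $R'\subset U\setminus\{r_0\}$, the vertex $r$ that was added first has $\pi(r)<d(U\setminus R',r)$. If $U$ and $U'$ are two solutions and $U\setminus U'\ne\varnothing$, then \ref{inside} for $U$ gives an $r\in U\setminus U'$ with $\pi(r)<d(U\cap U',r)\le d(U',r)$, contradicting \ref{outside} for $U'$. So $U\subset U'$, and by symmetry $U=U'$.

Summing $t^{|\pi|}$ over all functions $\pi$, grouped according to $U$, we get
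\[\frac1{(1-t)^{|R|-1}}=\sum_Up_{J[U]}(t)\prod_{r\notin U}\frac{t^{d(U,r)}}{1-t},\]
that is,
\begin{equation}\label{eq:rec2}
\sum_Ut^{m(U)}(1-t)^{|U|-1}p_{J[U]}(t)=1.
\end{equation}
By induction on $|R|$, the terms of \eqref{eq:rec1} and \eqref{eq:rec2} with $U\ne R$ agree. Hence so do the terms with $U=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:park}]
Euler's formula gives $|R|-1=n-s+1$. Substitute Proposition~\ref{prop:park} into Corollary~\ref{cor:special}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:h=p}]
For the triangulation of Theorem~\ref{thm:triang}, compare Theorems~\ref{thm:h} and~\ref{thm:park}. It remains to see that all triangulations share the same $h$-vector, for which we recall Postnikov's argument (see \cite{km,kp}). The vertices of any simplex $\sigma$ come from the edges of a forest, because the alternating sum of the $\x_\varepsilon$ along a cycle is zero. By pruning leaves, one sees that a linear combination of these vertices is an integer vector only if its coefficients are integers. Thus each integer point of the cone over $Q_G$ is, in a unique way, a positive integer combination of the vertices of a simplex of the triangulation. Give such a point the weight $u^j$ if its coordinates add up to $2j$. The total weight is
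\[\sum_\sigma\Bigl(\frac u{1-u}\Bigr)^{|\sigma|}=\frac{u^{s-1}h(u^{-1})}{(1-u)^{s-1}},\]
and it depends on $Q_G$ only.
\end{proof}

\begin{ex}
For $K_{3,2}$, the value $\rho_{G^*}(t)=(1-t)^2(1+2t)$ of Example~\ref{ex:K32} gives $h(x)=x^4+2x^3$ and $p_{G^*}(u)=1+2u$. These record the three tetrahedra of a triangular prism and the three parking functions $(0,0)$, $(1,0)$, $(0,1)$.
\end{ex}

\section{Homogeneous links}\label{sec:homog}

For a subgraph $B$ of $H_D$, let $D_B$ be the diagram obtained from $D$ by smoothing the crossings outside $B$ and erasing the Seifert circles outside $B$. Its Seifert graph, with signs and directions, is $B$.

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
Suppose that $H_D$ is a one-point union of connected subgraphs $B$ and $B'$. Theorem~\ref{thm:top} lets us choose the embedding and the root. Draw $B$ and $B'$ in two disks that touch at the common vertex, and let the root be the region containing the outside of the disks. The dual graph then consists of $B^*$ and $(B')^*$ joined at their roots, and a set of edges is connecting if and only if both of its parts are. So $\rho(H_D)=\rho(B)\rho(B')$. As $n-s+1$ is additive, we obtain $T_D=T_{D_B}T_{D_{B'}}$, which is the product theorem of \cite{mp}. By induction, $T_D$ is the product of the $T_{D_B}$ over all blocks $B$.

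A block $B$ has no cut vertex, so no Seifert circle of $D_B$ separates two others. Thus $D_B$ exhibits $B$ as a plane graph, and it is $L_B$ if $B$ is positive and the mirror image of $L_B$ if $B$ is negative. By \eqref{eq:skein}, taking the mirror image substitutes $-v^{-1}$ for $v$. If $B$ has first Betti number $b$, then Theorem~\ref{thm:park} shows that $T_{D_B}$ is $v^bp_{B^*}(v^2)$ in the first case and $(-v^{-1})^bp_{B^*}(v^{-2})$ in the second. Multiplying these completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bp}M. O. Ball and J. S. Provan, \textit{Calculating bounds on reachability and connectedness in stochastic networks}, Networks 13 (1983), 253--278.

\bibitem{bkl}A. Bj\"orner, B. Korte, and L. Lov\'asz, \textit{Homotopy properties of greedoids}, Adv.\ in Appl.\ Math.\ 6 (1985), 447--494.

\bibitem{chan}S. H. Chan, \textit{Abelian sandpile model and Biggs--Merino polynomial for directed graphs}, J. Combin.\ Theory Ser.\ A 154 (2018), 145--171; arXiv:1412.4837.

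\bibitem{cromwell}P. R. Cromwell, \textit{Homogeneous links}, J. London Math.\ Soc.\ 39 (1989), 535--552.

\bibitem{dhar}D. Dhar, \textit{Self-organized critical state of sandpile automaton models}, Phys.\ Rev.\ Lett.\ 64 (1990), 1613--1616.

\bibitem{gilbert}E. N. Gilbert, \textit{Random graphs}, Ann.\ Math.\ Statist.\ 30 (1959), 1141--1144.

\bibitem{hassin}R. Hassin, \textit{Maximum flow in $(s,t)$ planar networks}, Inform.\ Process.\ Lett.\ 13 (1981), 107.

\bibitem{jaeger}F. Jaeger, \textit{A combinatorial model for the Homfly polynomial}, European J. Combin.\ 11 (1990), 549--558.

\bibitem{km}T. K\'alm\'an and H. Murakami, \textit{Root polytopes, parking functions, and the HOMFLY polynomial}, Quantum Topol.\ 8 (2017), 205--248. We refer to the preprint version, arXiv:1305.4925.

\bibitem{kp}T. K\'alm\'an and A. Postnikov, \textit{Root polytopes, Tutte polynomials, and a duality theorem for bipartite graphs}, Proc.\ London Math.\ Soc.\ 114 (2017), 561--588; arXiv:1602.04449.

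\bibitem{kt}T. K\'alm\'an and L. T\'othm\'er\'esz, \textit{Hypergraph polynomials and the Bernardi process}, Algebr.\ Comb.\ 3 (2020), 1099--1139; arXiv:1810.00812.

\bibitem{kato}K. Kato, \textit{Interior polynomial for signed bipartite graphs and the HOMFLY polynomial}, arXiv:1705.05063.

\bibitem{mcd}C. McDiarmid, \textit{Clutter percolation and random graphs}, Math.\ Programming Stud.\ 13 (1980), 17--25.

\bibitem{morton}H. R. Morton, \textit{Seifert circles and knot polynomials}, Math.\ Proc.\ Camb.\ Phil.\ Soc.\ 99 (1986), 107--109.

\bibitem{mp}K. Murasugi and J. Przytycki, \textit{The skein polynomial of a planar star product of two links}, Math.\ Proc.\ Camb.\ Phil.\ Soc.\ 106 (1989), 273--276.

\bibitem{post}A. Postnikov, \textit{Permutohedra, associahedra, and beyond}, Int.\ Math.\ Res.\ Not.\ 2009, no.\ 6, 1026--1106.

\bibitem{ps}A. Postnikov and B. Shapiro, \textit{Trees, parking functions, syzygies, and deformations of monomial ideals}, Trans.\ Amer.\ Math.\ Soc.\ 356 (2004), 3109--3142.

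\bibitem{toth}L. T\'othm\'er\'esz, \textit{A geometric proof for the root-independence of the greedoid polynomial of Eulerian branching greedoids}, arXiv:2204.12419.

\end{thebibliography}
\end{document}
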